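\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rem}{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Eq{\mathcal{E}}
\def\Gr{\mathcal{G}}
\def\eps{\varepsilon}
\def\Ham{\operatorname{Ham}}
\def\osc{\operatorname{osc}}
\def\depth{\operatorname{depth}}

\begin{document}

\title{Sharp bounds for Hofer's metric on the space of diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Main results}\label{S:result}

Let $D$ be the open unit disk with the area form $\omega=\frac1\pi dx\wedge dy$, and fix $0<\alpha\le\frac12$. By a \emph{chord} we mean a smooth embedded arc from $(-1,0)$ to $(1,0)$ which follows the horizontal axis near its ends and whose lower side has area $\alpha$. The space $\Eq_\alpha$ of chords carries the Hofer metric
\[
 d(L,L')=\inf\Big\{\int_0^1\osc H_t\,dt \;:\; \phi_H(L)=L'\Big\}.
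\]
Here $H$ is compactly supported, $\phi_H$ is its time-one map, and $\osc=\max-\min$. For $\alpha=\frac12$ this is Khanevsky's space of diameters \cite{K}. We fix a reference chord $L_0$ and write $r$ for the distance to the origin. Our main purpose is to find exactly how far apart two chords with a given number of crossings can be (Theorem~\ref{T:bound}).

The space of diameters is unbounded \cite{K}, and Seyfaddini \cite{S} embedded an infinite-dimensional normed space in it quasi-isometrically. The embedding can be made isometric.

\begin{thm}\label{T:flat}
For $h\in C_c^\infty((1-\alpha,1))$ let $L_h=\phi_{h(r^2)}(L_0)$. Then $d(L_h,L_g)=\osc(h-g)$ for all such $h,g$.
\end{thm}

Two chords are \emph{transverse} if their intersection consists of two terminal segments and finitely many transverse crossings. Let $\#(L\cap L')$ be the number of crossings. For diameters, Khanevsky proved $d(L,L')\le\frac18\#(L\cap L')+1$ and showed that the best coefficient lies between $\frac1{16}$ and $\frac18$.

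\begin{thm}\label{T:bound}
For every $n\ge1$,
\[
 \sup\{d(L,L') : L,L'\in\Eq_\alpha \text{ transverse},\ \#(L\cap L')\le n\}
 =\alpha\Big\lceil\frac n4\Big\rceil .
\]
In particular, for diameters the supremum is $\frac12\lceil n/4\rceil$, and the coefficient $\frac18$ is optimal.
\end{thm}

Let $\mu(L,L')$ be the difference between the largest and the smallest Maslov index of a crossing (see Section~\ref{S:upper}). Humili\`ere \cite{H} proved $d\le\mu-\frac12$ for diameters with $\mu\ge1$. He also recorded a suggestion of Khanevsky that the coefficient of $\mu$ might be lowered to $\frac14$. This is true, and we obtain the exact bound.

\begin{thm}\label{T:maslov}
For every integer $m\ge0$,
\[
 \sup\{d(L,L') : L,L'\in\Eq_\alpha \text{ transverse},\ \mu(L,L')\le m\}
 =\alpha\Big(\Big\lfloor\frac m2\Big\rfloor+1\Big).
\]
\end{thm}

The bound for diameters holds unchanged on surfaces of any genus. Hamiltonians are now required to vanish near the boundary.

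\begin{thm}\label{T:surface}
Let $\Sigma$ be a compact connected oriented surface of area $1$. Let $F$ be a non-contractible simple closed curve dividing $\Sigma$ into parts of areas $\alpha\le1-\alpha$. If $M$ is Hamiltonian isotopic to $F$ and meets it transversely in at most $n$ points, then
\[
 d(F,M)\le(1-\alpha)\lceil n/4\rceil .
\]
If $\Sigma$ is a cylinder, then $d(F,M)\le\alpha\lceil n/4\rceil$. For every even $n\ge2$, the bound for the cylinder is optimal for all $\alpha$. The general bound is optimal if $\alpha=\frac12$ and either $\Sigma$ is planar or neither part is an annulus; this includes all closed $\Sigma$.
\end{thm}

A linear bound for the cylinder is announced in \cite{K}, and Dietzsch \cite{D} gave a different estimate there, in terms of Floer barcodes.

Section~\ref{S:lower} contains the lower bounds and the proof of Theorem~\ref{T:flat}. The proofs of Theorems~\ref{T:bound} and~\ref{T:maslov} are completed in Section~\ref{S:upper}. Section~\ref{S:general} deals with Theorem~\ref{T:surface}.

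\section{Lower bounds}\label{S:lower}

We embed the disk in spheres of various areas, as in \cite{EP,K,S}. In place of the quasimorphisms used there we work with Lagrangian spectral invariants, which produce no additive error.

Consider a sphere of area $2A$. An \emph{equator} is an embedded circle bounding two disks of area $A$; fix one, $E$. Let $H\#K$ and $\bar H$ be the usual Hamiltonians generating $\phi_H^t\phi_K^t$ and $(\phi^t_H)^{-1}$. The equator is a monotone Lagrangian with non-zero quantum homology over $\ZZ_2$. By Leclercq and Zapolsky \cite[\S1.1]{LZ}, the spectral invariant $c(H)$ of its fundamental class has the following properties.
\begin{itemize}
\item[(c1)] $c(H)$ depends only on $\int_0^1\!\int H_t\,\omega\,dt$ and on the homotopy class of the path $\{\phi_H^t\}$ with fixed ends.
\item[(c2)] $\int_0^1\min(H_t-K_t)\,dt\le c(H)-c(K)\le\int_0^1\max(H_t-K_t)\,dt$.
\item[(c3)] $c(H\#K)\le c(H)+c(K)$.
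\item[(c4)] $\int_0^1\min_E H_t\,dt\le c(H)\le\int_0^1\max_E H_t\,dt$.
\item[(c5)] $c(H)$ is the action of a capped trajectory of $H$ from $E$ to $E$. For a constant trajectory at $x$, these actions form the set $\int_0^1H_t(x)\,dt+A\ZZ$.
\end{itemize}
If $P_t|_E$ is a constant $b(t)$ for each $t$, then (c3) and (c4) give
\begin{equation}\label{E:stab}
 c(H\#P)=c(P\#H)=c(H)+\int_0^1b(t)\,dt .
\end{equation}
Also, by (c1) and (c3), $|c(H\circ\phi_K)-c(H)|\le c(K)+c(\bar K)$.

We call an autonomous $G\ge0$ a \emph{bump of height $a$} if it has the following form. It is supported in a disk with Darboux coordinates $(q,p)$, which meets $E$ in $\{p=0\}$. It is a cut-off of a compactly supported function $f(q)$ whose critical values are $0$ and $a>0$. Finally, it equals $f(q)$ near the set swept by $\{p=0\}$ under the flow of $f(q)$ in unit time.

\begin{lm}\label{L:values}
\emph{(a)} If $H$ equals a constant $b$ on some equator at all times, then $c(H)\ge b$.

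\emph{(b)} Let a closed concentric disk $D'\subset D$ of area at least $1-\eta$ be symplectically embedded in the sphere. If an autonomous $T$ is supported in the interior of $D'$ and $T\ge1-\eta-r^2$ on $D'$, then $c(-T)\le A-1+\eta$.

\emph{(c)} If $G$ is a bump of height $a<A$, then $c(G)=a$.
\end{lm}

\begin{proof}
(a) Write the equator as $g(E)$ with $g$ Hamiltonian, and let $H_j=H\#\cdots\#H$ ($j$ times). Then $H_j\circ g=jb$ on $E$. Hence $jc(H)\ge c(H_j)\ge jb-C$, with $C$ independent of $j$.

(b) Extend $r^2$ from $D'$ to a function $u$ on the sphere, with values in $[0,2A]$, that generates a full rotation. The function $u-A$ has mean zero. Its loop is conjugate, hence homotopic, to a full rotation preserving $E$, whose mean-zero Hamiltonian vanishes on $E$. So $c(u-A)=0$ by (c1) and (c4). Now apply (c2) to the inequality $-T\le(u-A)+(A-1+\eta)$.

(c) For $0<s\le1$, the trajectories of $sG$ from $E$ to $E$ are constant, and $G$ equals $0$ or $a$ on them. By (c4) and (c5), $c(sG)\in\{0,sa\}$. By continuity, either $c(sG)=sa$ for all these $s$, or $c(sG)=0$ for all of them.

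Assume the latter. Choose finitely many rotations $g_i$ about the axis of $E$ with $\sum G\circ g_i>0$ on $E$. They are generated by Hamiltonians vanishing on $E$, so $c(sG\circ g_i)=0$. For small $s$ the $\#$-product of the functions $sG\circ g_i$ is positive on $E$. This contradicts (c3) and (c4).
\end{proof}

In the next lemma $(X,L_0)$ is either the disk with a chord or a cylinder of finite area with a core circle. A \emph{completion} is a symplectic embedding of $X$ in a sphere such that $L_0=X\cap E$. Completions exist whenever $A$ exceeds the areas of both sides of $L_0$.

\begin{lm}\label{L:lower}
Let $Q$ be compactly supported in $X$, and let $c_1,c_2$ be the invariants of two completions. Then
\[
 d(L_0,\phi_Q(L_0))\ge c_1(Q)+c_2(\bar Q).
\]
If $Q$ is supported in an embedded closed disk, then $d(L_0,\phi_Q(L_0))\ge c_1(Q)$.
\end{lm}

\begin{proof}
It is a standard consequence of Smale's theorem \cite{Sm} and Moser's argument that $\Ham(X)$ is simply connected and that the stabilizer of $L_0$ in it is path connected. Suppose $\phi_K(L_0)=\phi_Q(L_0)$. Then the path of $K$ is homotopic in $\Ham(X)$ to the path of $Q\#P$, where $P_t|_{L_0}$ is a constant $b(t)$. For the disk, $b=0$. Homotopic paths have the same Calabi invariant, so (c1), (c2) and \eqref{E:stab} give
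\begin{align*}
 \int_0^1\max K_t\,dt&\ge c_1(K)=c_1(Q)+\int_0^1 b\,dt,\\
 -\int_0^1\min K_t\,dt&\ge c_2(\bar K)=c_2(\bar Q)-\int_0^1 b\,dt .
\end{align*}
Their sum is the first claim. For the second, take the second sphere so large that some equator misses the support of $Q$. Then $c_2(\bar Q)\ge0$ by Lemma~\ref{L:values}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flat}]
Radial flows commute, so we may assume $g=0$. The inequality $d(L_0,L_h)\le\osc h$ is clear. For $A\in(1-\alpha,1)$, the circle $\{r^2=A\}$ is an equator in a completion of area $2A$. Lemmas~\ref{L:values}(a) and~\ref{L:lower} therefore give $d(L_0,L_h)\ge h(A_1)-h(A_2)$ for all $A_1,A_2\in(1-\alpha,1)$.
\end{proof}

The extremal chords are spirals, like the examples in \cite{K}.

\begin{prop}\label{P:spiral}
Let $k\ge1$ and $\eps>0$. There is a Hamiltonian $Q$, supported in a closed concentric disk $D'\subset D$, with the following properties.
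\begin{itemize}
\item $\phi_Q(L_0)$ is transverse to $L_0$, with at most $4k-3$ crossings.
\item $c(Q)>k\alpha-\eps$ for every symplectic embedding of $D'$ in a sphere such that $E\cap D'=L_0\cap D'$ and $A$ is close enough to $1-\alpha$.
\end{itemize}
In particular, $d(L_0,\phi_Q(L_0))>k\alpha-\eps$.
\end{prop}

\begin{proof}
Take $a<\alpha$ close to $\alpha$. Both sides of $L_0$ have area greater than $a$. Hence there is a bump $G$ of height $a$ in $D$ such that $\phi_G(L_0)$ crosses $L_0$ once and bounds with it one disk of area $a$ on each side.

Choose $\eta$ so small that $G=0$ and $L_0$ is horizontal on $\{r^2\ge1-2\eta\}$. Let $h(s)$ be a convex smoothing of $\max(1-\eta-s,0)$ inside the interval $|s-(1-\eta)|<\eta/2$, with $h''>0$ wherever $-1<h'<0$. Put
\[
 T=h(r^2),\qquad D'=\{r^2\le1-\eta/4\},\qquad Q=((k-1)T)\#G .
\]
By (c3) and Lemma~\ref{L:values}(b),(c),
\[
 c(Q)\ge c(G)-(k-1)\,c(-T)\ge a+(k-1)(1-A-\eta).
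\]
The right side is as close to $k\alpha$ as we wish.

Suppose $k\ge2$. The map $\phi_T^{k-1}$ is the identity on $\{r^2\le1-2\eta\}$. It turns the remaining circles through an angle that varies monotonically between $2\pi(k-1)$ and $0$. Thus at each end of $L_0$ it creates $2k-3$ crossings and one additional common segment. A small Hamiltonian perturbation replaces each of these two segments by at most one crossing. The total is at most $2(2k-2)+1=4k-3$.

The last assertion follows from Lemma~\ref{L:lower}.
\end{proof}

\section{Upper bounds}\label{S:upper}

Weighted graphs and the transfer of weight along them come from \cite{K}. The isotopies constructed in \cite{K,H,D} remove intersections step by step. Here we keep the two curves fixed and vary the area form, which lets us make all the transfers at once.

We treat two situations together. Either $F,M$ are transverse chords and $\Sigma$ is the closed disk, or $F,M$ are isotopic, transverse, non-contractible separating circles in a compact surface $\Sigma$. In both cases we assume that they cross. We use two standard facts.
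\begin{itemize}
\item[(F1)] Isotopic separating curves, or arcs which agree near their ends, are Hamiltonian isotopic if their corresponding sides have equal areas (Moser's argument).
\item[(F2)] An exact isotopy of curves with generating functions $h_t$ (vanishing near the ends, in the case of arcs) is induced by a Hamiltonian of length $\int\osc h_t\,dt$.
\end{itemize}

Let $S,N$ be the sides of $F$. Let $B,W$ be the corresponding sides of $M$, called \emph{black} and \emph{white}. For chords, $S$ and $B$ are the lower sides. The components of $\Sigma\setminus(F\cup M)$ are the \emph{regions}, and those of $M\setminus F$ are the \emph{edges}. Each edge separates a black region from a white one. This defines a graph with two connected components, $\Gr_S$ and $\Gr_N$.

A \emph{weight} is a function $w\ge0$ on the set of regions with
\[
 w(S)=w(B)=\alpha,\qquad w(N)=w(W)=1-\alpha .
\]
An area form is \emph{admissible} if the areas of the regions form a weight. Since $F$ and $M$ cross, positive weights exist. They are dense among all weights, and each of them comes from an admissible form.

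A \emph{flow} $\xi$ assigns to each edge a real number, the amount of weight carried across it from black to white. If $\xi$ turns one weight into another, then $\sum\xi(e)=0$. Let $\|\xi\|$ be the oscillation of the partial sums of $\xi$, taken in the order of the edges along $M$. It is at most the sum of the positive values of $\xi$.

\begin{lm}\label{L:flow}
There is a continuous function $\Delta(w)=\Delta(F,M;w)$ on the set of weights such that $\Delta(w)=d_\omega(F,M)$ whenever the regions have $\omega$-areas $w$. If a flow $\xi$ turns a weight $w$ into a weight $w'$, then
\[
 |\Delta(w)-\Delta(w')|\le\|\xi\|.
\]
\end{lm}

\begin{proof}
Suppose first that $w,w'$ come from admissible forms $\omega,\omega'$. The difference $\omega'-\omega$ has zero integral over $S$ and over $N$. So it equals $d\lambda$, where $\lambda$ restricts to zero on $F$ and on $\partial\Sigma$. Orient $M$ as the boundary of $W$. By Stokes' formula, $e\mapsto\int_e\lambda$ is a flow turning $w$ into $w'$, so it differs from $\xi$ by a combination of cycles of the graph. These cycles are represented by loops in the interior of $\Sigma\setminus F$. After adding to $\lambda$ closed forms dual to these loops, we have $\int_e\lambda=\xi(e)$ for all $e$.

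Now $\lambda|_M=dh$, where the values of $h$ at the ends of the edges are the partial sums of $\xi$. For chords, $h=0$ on both terminal segments. Adding to $\lambda$ the differential of a function supported away from $F\cup\partial\Sigma$, we arrange that $\osc h\le\|\xi\|+\eps$.

Let $\omega_t=\omega+t\,d\lambda$, and let $\psi_t$ be generated by the vector field $Y_t$ with $\iota_{Y_t}\omega_t=-\lambda$. This field is tangent to $F$ and to $\partial\Sigma$, and $\psi_t^*\omega_t=\omega$. Hence $d_{\omega'}(F,M)=d_\omega(F,\psi_1^{-1}M)$. The isotopy $\psi_t^{-1}M$ is exact for $\omega$, with generating functions $\pm h\circ\psi_t$. By (F2), and since $\eps$ is arbitrary,
\[
 |d_{\omega'}(F,M)-d_\omega(F,M)|\le\|\xi\| .
\]

Taking $\xi=0$, we see that $d_\omega(F,M)$ depends only on $w$. Any two weights are joined by a flow of size $O(|w-w'|)$. So the resulting function is Lipschitz, and it extends to all weights. The inequality extends too: apply it to $(1-\eps)w+\eps w^*$ and $(1-\eps)w'+\eps w^*$, with $w^*$ a positive weight.
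\end{proof}

The function $\Delta$ is symmetric in $F$ and $M$, so Lemma~\ref{L:flow} also applies to flows across $F$.

Given $w$, mark one point in each region of positive weight, and give it that weight. Let $P$ be the set of marked points.

\begin{lm}\label{L:free}
Suppose that $M$ is isotopic to $M'$ in $\Sigma\setminus P$ (fixing the ends, for chords). If $M'=F$, then $\Delta(F,M;w)=0$. If $M'$ is a closed curve which is transverse to $F$ and crosses it, then $\Delta(F,M;w)=\Delta(F,M';w')$, where $w'$ is the weight defined by the same marked points.
\end{lm}

\begin{proof}
Choose an admissible form $\omega$ for $(F,M)$. In the second case, choose also an admissible form for $(F,M')$ which agrees with $\omega$ near $P$. By Moser's argument, we can move $M'$ by an isotopy that preserves $F$ and fixes $P$ so that $\omega$ is admissible for both pairs.

In either case, (F1) gives a Hamiltonian $H$, vanishing near $P$, with $\phi_H(M)=M'$. Let $\sigma\ge0$ be a $2$-form with masses $w$, supported in small disks about $P$ which miss the curves and the support of $H$. The form $\omega_\eps=\eps\omega+(1-\eps)\sigma$ is admissible, and for this form $\eps H$ generates the same isotopy. So $d_{\omega_\eps}(M,M')\to0$ as $\eps\to0$, while the areas of the regions tend to $w$ and $w'$.
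\end{proof}

An edge $e$ is \emph{inessential} if, together with a segment of $F$, it bounds a disk $D_e$ in its side of $F$. Two such disks in the same side are nested or disjoint.

Suppose that all edges in $S$ are inessential. This is automatic for chords and for the cylinder. Then $\Gr_S$ is a tree, and we take as its \emph{root} the region outside all the disks $D_e$. Pushing these disks across $F$ moves $M$ into the closure of $N$, with $S$ on its black side. So the root is black.

The \emph{chain} of a region $R\subset S$ consists of the edges $e$ with $R\subset D_e$. Their number is $\depth R$. Give an edge the sign $+1$ if its inner side is black, and $-1$ otherwise. The signs alternate along a chain, and the outermost one is $-1$. Let $f_R(t)$ be the sum of the signs of those edges of the chain which are among the first $t$ edges of $M$. Let $\delta_R\in\{0,1\}$ be the parity of $\depth R$, and set
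\[
 \kappa(R)=\max_{s\le t}\,\max\{f_R(t)-f_R(s)+\delta_R,\ f_R(s)-f_R(t)\}.
\]
A chain of length $j$ has $\lfloor j/2\rfloor$ positive and $\lceil j/2\rceil$ negative edges. Hence
\begin{equation}\label{E:depth}
 \kappa(R)\le\lceil\tfrac12\depth R\rceil .
\end{equation}

\begin{prop}\label{P:tree}
If all edges in $S$ are inessential, then
\[
 \Delta(w)\le\sum_{R\subset S}w(R)\,\kappa(R).
\]
\end{prop}

\begin{proof}
Carry the weight of every region in $S$ to the root along $\Gr_S$. Carry the weight of every black region in $N$ across one of its edges. The partial sums of the resulting flow $\xi$ are
\[
 \sum_{R\subset S}w(R)f_R(t)+g(t),
\]
where $g$ is non-decreasing, with total increment
\[
 w(N\cap B)=w(S\cap W)=\sum_{R\subset S}w(R)\,\delta_R .
\]
Therefore $\|\xi\|\le\sum w(R)\kappa(R)$.

The new weight $w'$ is supported on the root and on $N\cap W$. Pushing the disks $D_e\subset S$ across $F$ thus avoids its marked points. The resulting curve and $F$ bound a disk or an annulus in $N$. This part is black, so it contains no marked point either. Hence $\Delta(w')=0$ by Lemma~\ref{L:free}, and Lemma~\ref{L:flow} finishes the proof.
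\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
Let $F,M$ be chords with $n$ crossings. Their $n+1$ edges lie alternately in $S$ and in $N$. We claim that a chain has at most $\lfloor(n+1)/2\rfloor$ edges. The side $S$ contains more edges than this only if $n$ is even and $S$ contains both the first and the last edge. In that case there is just one edge too many. Both of these edges are outermost, so no chain contains them both.

Since $\lceil\frac12\lfloor\frac{n+1}2\rfloor\rceil=\lceil\frac n4\rceil$, Proposition~\ref{P:tree} and \eqref{E:depth} give $d(F,M)\le\alpha\lceil n/4\rceil$. The opposite bound for the supremum is Proposition~\ref{P:spiral} with $k=\lceil n/4\rceil$.
\end{proof}

We turn to the Maslov index. Up to a diffeomorphism, $F$ is the horizontal axis and the edges are semicircles, flattened where they join the terminal segments. Orient $M$ from left to right. For a crossing $p$, let $\theta(p)\in\frac12+\ZZ$ be the total clockwise rotation of the tangent of $M$ up to $p$, in units of $\pi$. Up to sign and an additive constant, this is the Maslov index used in \cite{H}. Thus $\mu=\max\theta-\min\theta$.

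For an edge $e\subset S$, let $\nu(e)$ be the integer nearest to the rotation at the interior points of $e$.
\begin{itemize}
\item A positive edge runs from right to left. For it $\nu$ is odd, and $\theta$ goes from $\nu-\frac12$ to $\nu+\frac12$.
\item A negative edge runs from left to right. For it $\nu$ is even, and $\theta$ goes from $\nu+\frac12$ to $\nu-\frac12$.
\end{itemize}
If the first or the last edge of $M$ lies in $S$, then it is negative, it has $\nu=0$, and only one of its ends is a crossing.

\begin{lm}\label{L:maslov}
For every region $R\subset S$ we have $\mu\ge2\kappa(R)-2$.
\end{lm}

\begin{proof}
Write $f=f_R$. We start with three formulas.
\begin{itemize}
\item[(i)] Suppose that $f$ passes between two values, changing by $\pm J\neq0$ and staying strictly between them on the way. If $e,e'$ are the first and last edges of the chain in this passage, then $\nu(e')-\nu(e)=\pm2(J-1)$.
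\item[(ii)] If $j\ge1$ and $e$ is the first edge after which $f=-j$, then $\nu(e)=2-2j$.
\item[(iii)] If $\delta_R=1$, $j\ge0$, and $e$ is the last edge along which $f$ drops from $j$ to $j-1$, then $\nu(e)=2j$.
\end{itemize}
To prove them, extend $M$ by two horizontal half-lines and choose $x\in R$. The downward ray from $x$ crosses each edge of the chain once, and no other edge. Its lifts cut the universal cover of $\RR^2\setminus\{x\}$ into strips, and $f$ records the strip in which the lift of $M$ lies. In (i), the relevant part of the lift is an embedded arc crossing the band between two lifts of the ray. In (ii) and (iii), it is an embedded arc in a half-plane bounded by a lift of the ray, joining that lift to infinity. Such an arc is isotopic, through arcs of the same kind, to the lift of a spiral around $x$. The isotopy preserves the integers in question, and for a spiral the formulas are evident.

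We may assume that $R$ is not the root. Put $j_+=\max f$, $j_-=-\min f$ and $J=j_++j_-\ge1$. Apply (i) to a passage between the two extreme values. If it is rising, the start of $e$ and the end of $e'$ show that $\mu\ge2J-1$. If it is falling and $J\ge2$, then $\nu(e)\ne\nu(e')$. So the start of $e$ or the end of $e'$ is a crossing, and $\mu\ge2J-2$. The latter inequality is trivial for $J=1$, so it always holds.

This proves the lemma if $\kappa(R)\le J$. Otherwise $\kappa(R)=J+1$, $\delta_R=1$, and some minimum of $f$ precedes some maximum. Then the edge given by (ii) for $j=j_-$ is not the last edge of $M$, and the edge given by (iii) for $j=j_+$ is not the first. So $\theta$ takes the values
\[
 \tfrac32-2j_-\qquad\text{and}\qquad \tfrac32-2j_-+(2J-1).
\]
There is also a rising passage from the minimum to the maximum. By (i), it provides the values
\[
 \nu-\tfrac12\qquad\text{and}\qquad\nu-\tfrac12+(2J-1),\qquad\text{with $\nu$ odd}.
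\]
The numbers $\frac32-2j_-$ and $\nu-\frac12$ differ by an odd integer. Hence $\mu\ge2J=2\kappa(R)-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:maslov}]
The upper bound follows from Proposition~\ref{P:tree} and Lemma~\ref{L:maslov}. The sequence of values of $\theta$ begins and ends in $\{\pm\frac12\}$ and moves by steps $\pm1$. So a pair with $n$ crossings has $\mu\le n/2$. In particular, the chord of Proposition~\ref{P:spiral} has $\mu\le2k-2$. Taking $k=\lfloor m/2\rfloor+1$ gives the lower bound.
\end{proof}

\section{Generalizations}\label{S:general}

Now let $F,M$ be closed curves as in Section~\ref{S:upper}, with $n\ge2$ crossings. Each side of $F$ contains $n/2$ edges. On a cylinder they are all inessential, so Proposition~\ref{P:tree} and \eqref{E:depth} give $d(F,M)\le\alpha\lceil n/4\rceil$. On other surfaces we remove four crossings at a time.

Let $\hat\Sigma$ be the annular cover of the interior of $\Sigma$ associated with $F$, and let $\hat F,\hat M$ be the closed lifts of the curves. A Hamiltonian isotopy from $F$ to $M$ lifts to an exact isotopy from $\hat F$ to $\hat M$. The use of covers in Hofer geometry goes back to \cite{LM}.

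\begin{lm}\label{L:two}
There are at least two inessential edges. If there are exactly two and $n\ge4$, then they have no common end.
\end{lm}

\begin{proof}
Choose an admissible form. By (F1) and exactness, $\hat F$ and $\hat M$ cannot bound an annulus, so they cross. Their crossings cut $M$ into at least two arcs. In the universal cover, each of these arcs has both ends on one lift of $F$. It therefore defines a closed path in the tree dual to the lifts of $F$, and such a path must backtrack. A backtrack corresponds to an edge whose lift has both ends on one lift of $F$, that is, to an inessential edge.

If there are only two inessential edges, then there are two arcs, each with one backtrack. Each path goes out and returns along the same geodesic, so the inessential edge is the middle edge of its arc. The two middle edges share an end only if $n=2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:surface}]
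Put $\beta=1-\alpha$. We prove by induction on $n$ that $\Delta(w)\le\beta\lceil n/4\rceil$ for all weights $w$. We use only that each side has weight at most $\beta$, so $S$ and $N$ play symmetric roles.

Suppose that $n=2$, or that $n=4$ and one side contains two inessential edges. Then all edges in some side are inessential (for $n=2$, by Lemma~\ref{L:two}), and depths are at most $2$. Proposition~\ref{P:tree} gives $\Delta(w)\le\beta$.

In the remaining cases we find two inessential edges $e,e'$ and a flow of norm at most $\beta$ which empties $D_e\cup D_{e'}$.

\emph{Case 1: $n\ge6$ and one side, say $S$, contains two inessential edges.} Choose $e$ in $S$ with $D_e$ minimal, and then $e'$ with $D_{e'}$ minimal among the others. The set $D_e\cup D_{e'}$ consists of two regions $R,R'$. In $\Gr_S$ they are either two leaves, or a leaf and its neighbour of degree two. Deleting them leaves a connected graph with $n/2-2\ge1$ edges. Hence each of $R,R'$ is joined by a path of length two to a region outside $\{R,R'\}$. Carry their weights along these paths. Each path crosses $M$ once in each direction. So the result is a weight, and the flow has norm at most $w(R)+w(R')\le\beta$.

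\emph{Case 2: $n\ge4$ and each side contains at most one inessential edge.} By Lemma~\ref{L:two}, there are inessential edges $e\subset S$ and $e'\subset N$, and $R=D_e$, $R'=D_{e'}$ are regions with disjoint closures. Say $w(R)\ge w(R')$. This time we use a flow across $F$. Carry the weights of $R$ and $R'$ across their bases, into regions $V$ and $V'$ respectively. Neither $V$ nor $V'$ equals $R$ or $R'$.

The regions of the colour of $R$, joined across $F$, form a connected graph with $n/2\ge2$ edges, in which $R$ is a leaf. So $V$ has another side on $F$. Carry the amount $w(R)-w(R')$ from $V$ across that side. It arrives in a region of $S$ other than $R$. In total the amount $w(R)$ crosses $F$ in each direction. So the result is a weight, and the flow has norm at most $w(R)\le\beta$.

In both cases the new weight $w'$ vanishes on $D_e\cup D_{e'}$, and $\Delta(w)\le\Delta(w')+\beta$ by Lemma~\ref{L:flow}. Push these disks across $F$. This avoids the marked points of $w'$ and gives a curve $M'$ with $n-4$ crossings. If $n\ge6$, then Lemma~\ref{L:free} and the inductive hypothesis give $\Delta(w')\le\beta(\lceil n/4\rceil-1)$. If $n=4$, then $M'$ and $F$ bound an annulus. It contains no marked point, because $S$ and the black side of $M'$ have equal weights. So $\Delta(w')=0$.
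\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{T:surface}]
Let $k=\lceil n/4\rceil$. Since $n$ is even, $4k-2\le n$.

\emph{Planar surfaces.} Take $Q$ and $D'$ from Proposition~\ref{P:spiral}, and embed $D'$ symplectically in $\Sigma$ so that $F\cap D'=L_0\cap D'$. The curve $\phi_Q(F)$ has at most $4k-3$ crossings with $F$, and one common segment. After a small perturbation it has at most $4k-2$ crossings. Fill in all boundary circles of $\Sigma$, except one on each side of $F$, by disks of small area. This does not increase distances, and it produces a cylinder which has a completion with $A$ close to $1-\alpha$. Lemma~\ref{L:lower} gives $d(F,\phi_Q(F))>k\alpha-\eps$. This settles the cylinder for all $\alpha$, and all planar surfaces for $\alpha=\frac12$.

\emph{Neither side is an annulus, and $\alpha=\frac12$.} Each side contains an essential arc with both ends on $F$. Join two such arcs to form a simple closed curve $\gamma$, which crosses $F$ twice and forms no bigon with it. By Moser's argument, $\gamma$ has a neighbourhood
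\[
 U\cong\RR/\ZZ\times[0,1-\eta]
\]
with its standard area form, in which $F\cap U=\{0,\frac12\}\times[0,1-\eta]$. Here $\eta>0$ is as small as we like.

Choose a function $\rho\ge0$ with compact support in $(0,1-\eta)$, which increases to a maximum slightly below $k/2$ and then decreases, and for which $a=\int\rho>k/2-\eps$. Let $M$ be the image of $F$ under the shear $(x,y)\mapsto(x+\rho(y),y)$. It is Hamiltonian isotopic to $F$ by (F1). Each of its two arcs in $U$ crosses $F$ twice at each of the levels $\rho=\frac12,1,\dots,\frac{k-1}2$. There are also two common segments. After a small perturbation there are at most $4k-2$ crossings.

Since $\gamma$ forms no bigon with $F$, the preimage of $U$ in $\hat\Sigma$ meets $\hat F$ in two distinct infinite strips, each crossing $\hat F$ once. The curve $\hat M$ is obtained by shearing $\hat F$ in these strips, towards opposite sides. Thus $\hat M=\phi_G(\hat F)$ for a bump $G$ of height $a$.

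Let $K$ be any Hamiltonian taking $F$ to $M$, normalized so that each $K_t$ vanishes somewhere. Lift it to $\hat\Sigma$ and cut it off away from the trace of $\hat F$. We obtain a Hamiltonian of no greater length which takes $\hat F$ to $\hat M$. It is supported in a compact cylinder, which we may take to contain the support of $G$. Complete this cylinder with $A>a$. Lemmas~\ref{L:values}(c) and~\ref{L:lower} show that the length of $K$ is at least $a$. Hence $d(F,M)>k/2-\eps$.
\end{proof}

\begin{rem}
For $\alpha=\frac12$, the one case of Theorem~\ref{T:surface} in which we do not prove optimality is the case where one side of $F$ is an annulus and the other has positive genus. We do not treat non-separating or contractible closed curves. Equators of the sphere behave differently. Their distance is at most logarithmic in the number of crossings, by a result stated in \cite{K}, and it is unbounded, by a recent theorem of Polterovich and Shelukhin \cite{PS}. The optimal coefficient of the logarithm is not determined here.
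\end{rem}

\end{document}
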